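\documentclass[12pt,leqno]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\st}[1]{\medskip\noindent{\sc #1:}}
\title{On the $p^{\lambda}$ problem for $\lambda=1/2$:\\ beyond the exponent $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\large \bf Abstract:}
\end{center}
We count the primes $N<p\le 2N$ with $\{p^{\lambda}-\theta\}<\delta$ and
$[p^{\lambda}]\in{\bf A}$ in the case $\lambda=1/2$. A theorem of Baier gives
the expected number of them for $\delta\ge N^{-1/8+\varepsilon}$, and the
Riemann Hypothesis gives it for $\delta\ge N^{-1/4+\varepsilon}$. For every
real $\theta$ and every periodic set ${\bf A}$ we show unconditionally that the
count lies between $2/3$ and $3$ times the expected number as soon as
$\delta\ge N^{-4/15+\varepsilon}$. For $\theta=0$ this also improves the
exponent $0.262$ of Harman and Lewis.

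The proof rests on two new estimates for exponential sums with phase
$h\sqrt{ab}$, both of which go beyond the double large sieve.

\section{Introduction}
A prime $p$ for which $\{p^{1/2}\}$ is small has the shape $n^2+r$ with a small
$r$. Results on small values of $\{p^{1/2}\}$ therefore measure our distance
from the conjecture on primes of the form $n^2+1$. They are the central case of
the $p^{\lambda}$ problem, which asks for which $\delta$ the sum
$$
S_{\lambda}(N,\delta):=\sum_{\substack{N<n\le 2N\\ \{n^{\lambda}-\theta\}<\delta,\
[n^{\lambda}]\in{\bf A}}}\Lambda(n)
$$
has its expected size. Here $0<\lambda<1$, $\theta$ is real, ${\bf A}$ is a set
of positive integers and $\Lambda$ is the von Mangoldt function. Building on
work of Harman [Ha2], Baier proved the following result (Theorem 3 in [Ba1], in
the form given to it by [Ba2]).

\st{Theorem 1} {\it Let $\varepsilon,C>0$, $\lambda\in(0,1/2]$ and $\theta$ be
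given, and let ${\bf A}$ be arbitrary. Put $F_{\theta}(\lambda):=(5-7\lambda)/12$
for irrational $\theta$, and
$$
F_{\theta}(\lambda):=\max_{k\in{\bf N}}\ \min\left\{\frac{5}{12}-
\frac{(k+6)\lambda}{6(k+1)},\ \frac{5-(5k+1)\lambda}{11}\right\}
$$
for rational $\theta$. If $N^{-F_{\theta}(\lambda)+\varepsilon}\le\delta\le1$, then}
\begin{equation}\label{asym}
S_{\lambda}(N,\delta)=\frac{\delta}{\lambda}
\sum_{\substack{N^{\lambda}<n\le(2N)^{\lambda}\\ n\in{\bf A}}}n^{1/\lambda-1}
+O\left(\frac{\delta N}{(\log N)^{C}}\right).
\end{equation}

Better exponents are known in two situations.

\st{Theorem 2} {\it {\rm (i)} On the Riemann Hypothesis, $F_{\theta}(\lambda)$
may be replaced by $(1-\lambda)/2$.

{\rm (ii)} If $\lambda=1/2$ and ${\bf A}={\bf N}$, it may be replaced by $1/4$
unconditionally.}\medskip

Part (i) is remark c) in section 2 of [Ba1]; for square roots the conditional
exponent $1/4$ goes back to Kaufman [Kau]. Part (ii) is due to Balog [Bal] and
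Harman [Ha1]. A formally verified proof of the Riemann Hypothesis for Dirichlet
$L$-functions was announced by Alp\"oge in November 2026 (see the account of
Banks [Ban]). We make no use of it, but we regard $(1-\lambda)/2$, rather than
$F_{\theta}(\lambda)$, as the exponent to be beaten.

To our knowledge, in the range $\lambda\le1/2$ this exponent has been passed
for prescribed $\lambda$ and $\theta$ only by means of Gaussian primes in narrow
sectors. In this way Harman and Lewis [HaL] found infinitely many primes with
$\{p^{1/2}\}<p^{-0.262}$. Their result concerns $\theta=0$, and the primes
$n^2+m^2$ which it produces are a vanishing proportion of the expected
solutions.

Our aim is to pass the exponent $1/4$ at $\lambda=1/2$ for every $\theta$, and
to do so with the right order of magnitude. We shall prove the following.

\st{Theorem 3} {\it Let $\varepsilon>0$ and $1/4<\tau\le4/15$. Let ${\bf A}$ be
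a non-empty union of residue classes modulo $q$, of density $d({\bf A})$. Put
\begin{equation}\label{st}
s:=60\tau-15,\qquad t:=\frac{150\tau-33}{7},\qquad
c(\tau):=1-\frac{s^2}{4}-\frac{t^4}{14}.
\end{equation}
Then for $N\ge N_0(\varepsilon,\tau,q)$, for every real $\theta$ and for
\begin{equation}\label{range}
N^{-\tau+\varepsilon}\le\delta\le1
\end{equation}
we have}
\begin{equation}\label{main}
c(\tau)\,d({\bf A})\,\delta N\ \le\ S_{1/2}(N,\delta)\ \le\ 3\,d({\bf A})\,\delta N.
\end{equation}

We note that $0<s,t\le1$, so that $c(\tau)\ge19/28>2/3$ throughout.

Section 2 compares {\sc Theorem 3} with the earlier results. Its proof occupies
sections 3 to 7.

\section{Discussion of Theorem 3}
For $\lambda=1/2$ and periodic ${\bf A}$, the main term in (\ref{asym}) is
asymptotic to $d({\bf A})\delta N$. The exponents in {\sc Theorems} 1, 2 and 3
are then $1/8$, $1/4$ and $4/15=0.2666\ldots$ respectively. Just beyond $1/4$
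our lower bound is close to the expected value: we have $c(0.251)>0.98$,
$c(0.255)>0.95$ and $c(0.262)>0.82$.

Taking ${\bf A}={\bf N}$, we see that for every real $\theta$ the inequality
$$
\{p^{1/2}-\theta\}<p^{-4/15+\varepsilon}
$$
has infinitely many solutions in primes. This improves the result of [HaL] and
extends it to all $\theta$. In particular, there are infinitely many primes
$n^2+r$ with $0<r<n^{7/15+\varepsilon}$.

\medskip\noindent{\bf Further remarks.}\medskip

\noindent a) {\sc Theorem 3} does not contain {\sc Theorems} 1 and 2. One would
like to have the asymptotic formula (\ref{asym}) beyond $(1-\lambda)/2$ for all
$\lambda$ and all ${\bf A}$. We fall short of this in three respects: we treat
only $\lambda=1/2$, we need ${\bf A}$ to be periodic, and we obtain two-sided
bounds instead of an asymptotic formula.\medskip

\noindent b) By {\sc Lemmas} 3 and 4 below, the only obstacle to an asymptotic
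formula in the range (\ref{range}) is an explicit set of products of four to
eight primes. For every $\tau>1/4$ it contains the products of four primes close
to $N^{1/4}$, and we are unable to count these asymptotically.\medskip

\noindent c) The problem leads to sums of $e(h(ab)^{\lambda})$ over $h\asymp K$
and $ab\asymp N$, where $K$ is as large as $1/\delta$, and one needs a bound
below $N$. The double large sieve gives essentially $KN^{(1+\lambda)/2}$, which
leads to the exponent $(1-\lambda)/2$ once more. We can do better for
$\lambda=1/2$ because in this case Poisson summation over $a$ produces a phase
which is quadratic in $h$.

\section{Auxiliary results and outline of the method}
We may assume that $\varepsilon\le1/100$ and that $N$ is large. We put
$$
\eta:=\frac{\varepsilon}{100},\qquad \tau':=\frac{5-10\tau}{7},\qquad
U:=N^{\tau},\qquad V:=2N^{\tau'},\qquad z:=N^{1/15},
$$
and note that $1/3\le\tau'<5/14$. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the
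distance from $x$ to the nearest integer, and $k\sim K$ for $K<k\le2K$. The
relation $X\lesssim Y$ means that $X\ll N^{\xi}Y$ for every fixed $\xi>0$.
Implied constants may depend on $\varepsilon$, $\tau$, $q$ and on fixed smooth
functions, but never on $\theta$ or $\delta$. A function on ${\bf R}$ or
${\bf R}^2$, possibly depending on parameters, is called {\it admissible} if it
is smooth, is supported in a fixed ball, and its derivatives of each order
$j\ge0$ are $O_j(1)$. We put $\rho(n):=1$ if $n$ has no prime factor below $z$,
and $\rho(n):=0$ otherwise.

The first part of the proof is combinatorial. It starts from the following
identity, which comes from expanding $\log\zeta$ in powers of $\zeta-1$.

\st{Proposition 1} (Linnik's identity) {\it For $n>1$ we have}
$$
\frac{\Lambda(n)}{\log n}=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,
\#\{(m_1,\dots,m_j):\ m_1\cdots m_j=n,\ m_i>1\}.
$$

We apply it to integers without small prime factors and isolate the few terms
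which cannot be evaluated. This strategy was used by Heath-Brown [HB2] and has
been developed in general by Ford and Maynard [FoM]. We also need two standard
facts from sieve theory (see [HaR] and [Ha3]).

\st{Proposition 2} {\it {\rm (i) (Selberg)} Let $F(n)\ge0$ for $n\sim N$, let
$2\le D\le N$, and write $\sum_{n\sim N,\,a\mid n}F(n)=X/a+r_a$. With $d_3$ the
ternary divisor function, we have
$$
\sum_{p\sim N}F(p)\le\frac{2X}{\log D}+\sum_{a\le D}d_3(a)|r_a|.
$$

{\rm (ii) (Buchstab)} For $z^3\le x\le N$ we have
$\sum_{m\sim x}\rho(m)\le0.57\,x/\log z$.}\medskip

Part (ii) holds because Buchstab's function is less than $0.568$ on
$[2,\infty)$. Conditions which link two variables are removed by the next
consequence of orthogonality.

\st{Proposition 3} {\it Let $J$ be an interval and $X\ge2$. There is a function
$\psi_J$ with $|\psi_J(\xi)|\le\min\{X,\|\xi\|^{-1}\}$ such that
${\bf 1}_J(n)=\int_0^1e(n\xi)\psi_J(\xi)\,{\rm d}\xi$ for all integers
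$1\le n\le X$.}\medskip

Thus a condition $n\in J$ in a bilinear sum, where $n$ depends on one group of
variables and $J$ on the other, can be absorbed into the coefficients at the
cost of a factor $O(\log X)$.

The arithmetical information comes from the following two estimates. In both of
them we suppose that
\begin{equation}\label{K}
1/2\le K\le N^{\tau-\varepsilon/2}.
\end{equation}

\st{Theorem 4} {\it If $1/2\le A\le N^{2/3+\eta}$ and $|c_h|\le1$, then}
$$
\sum_{a\sim A}\Big|\sum_{K\le h\le4K}c_h\sum_{m\sim N/a}
e\Big(\frac{h\sqrt{am}}{q}\Big)\Big|\ll N^{1-3\eta}.
$$

\st{Theorem 5} {\it Let $U/2\le B\le V$, $AB\asymp N$ and $|\beta_b|\le1$. If
$W$ is admissible and supported in $[1,4]$, then}
$$
\sum_{a\sim A}\Big|\sum_{b\sim B}\beta_b\sum_{h}W\Big(\frac hK\Big)
e\Big(\frac{h\sqrt{ab}}{q}-h\theta\Big)\Big|\ll N^{1-3\eta}.
$$

Their proofs are given in the last section. In both we cut variables into short
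ranges before using the Cauchy--Schwarz inequality, a device of Heath-Brown
[HB1]. For {\sc Theorem 4} this leads to the distribution of the fractions
$h^2/4l$ modulo one, which we relate to divisors of integers close to a square.
For {\sc Theorem 5} it leads to theta sums in two variables, which we control by
the shortest vector of a lattice. We shall use three known tools.

\st{Proposition 4} (Lemma 3.6 in [GrK]) {\it Let $I\subset[X,2X]$ be a closed
interval. Let $f$ be real and four times continuously differentiable on $I$,
with $|f''|\asymp TX^{-2}$, $f'''\ll TX^{-3}$ and $f^{(4)}\ll TX^{-4}$. Define
$x_{\nu}$ by $f'(x_{\nu})=\nu$. Then, with the sign of $f''$,}
$$
\sum_{m\in I}e(f(m))=\sum_{\nu\in f'(I)}
\frac{e(f(x_{\nu})-\nu x_{\nu}\pm1/8)}{|f''(x_{\nu})|^{1/2}}
+O\Big(\log\Big(\frac TX+2\Big)+\frac{X}{T^{1/2}}\Big).
$$

\st{Proposition 5} (cf. Lemma 1 in [FoI]) {\it Let $1\ll K_1,K_2\le N$. The
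number of integers $h,h'\asymp K_1$ and $l,l'\asymp K_2$ with
$|(h/h')^2-l/l'|\le\Delta$ is $\lesssim K_1K_2+\Delta K_1^2K_2^2$.}\medskip

Indeed, if $(h,h')=d_1$ and $(l,l')=d_2$ are fixed, the two sets of fractions
have spacings $\gg(d_i/K_i)^2$. So there are $O(Y+\Delta Y^2)$ solutions, where
$Y=K_1K_2/(d_1d_2)$.

The last tool is a form of the large sieve. It follows on inserting a Fej\'er
weight and applying Poisson summation.

\st{Proposition 6} {\it For $A\ge1/2$, real $x_r$ and complex $\gamma_r$ we have}
$$
\sum_{|a|\le2A}\Big|\sum_r\gamma_re(ax_r)\Big|^2\ll
A\sum_{\|x_r-x_{r'}\|\le1/A}|\gamma_r\gamma_{r'}|.
$$

\section{Reduction to a sum over exceptional integers}
Proper prime powers contribute $o(\delta N)$ to $S_{1/2}(N,\delta)$. The two
conditions on $\sqrt n$ in this sum say that $\sqrt n/q$ lies modulo one in a
union of at most $2q$ disjoint intervals of total length $d({\bf A})\delta$.
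Intervals shorter than $\delta/\log N$ may be dropped for the lower bound, and
enlarged to that length for the upper bound. Since $\varepsilon$ is arbitrary,
it suffices to prove, for all $\theta$ and under (\ref{range}), that
\begin{equation}\label{goal}
c_1\frac{\delta N}{\log N}\le
\#\{p\sim N:\ \{\sqrt p/q-\theta\}<\delta\}\le c_2\frac{\delta N}{\log N}
\end{equation}
with constants $c_1>c(\tau)$ and $c_2<3$.

Let $\phi\ge0$ be a fixed smooth function of compact support. It will be a
minorant or a majorant of ${\bf 1}_{[0,1)}$, with $\int\phi$ as close to $1$ as
we please. We put
$$
F(n):=\sum_{j\in{\bf Z}}\phi\Big(\frac{\sqrt n/q-\theta-j}{\delta}\Big),\qquad
\delta_0:=\delta\int\phi,
$$
and $w(n):=F(n)-\delta_0$ for $n\sim N$, $w(n):=0$ otherwise. We call a quantity
{\it negligible} if it is $O(\delta N^{1-\eta})$.

\st{Lemma 1} {\it For $|\beta_b|\le1$ we have}
\begin{gather}
\sum_{a\le N^{2/3+\eta}}\Big|\sum_mw(am)\Big|\ll\delta N^{1-2\eta},\label{I}\\
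\sum_a\Big|\sum_{U\le b\le V}\beta_bw(ab)\Big|\ll\delta N^{1-2\eta}.\label{II}
\end{gather}

\st{Proof} By Poisson summation,
$$
w(n)=\delta\sum_{h\ne0}\widehat\phi(\delta h)\,e(h\sqrt n/q-h\theta)\qquad(n\sim N).
$$
The terms with $h<0$ are the conjugates of those with $h>0$. We split the latter
by a smooth partition of unity $W_0(h/K)$, where $K\ge1/2$ runs over powers of
two and $W_0$ is supported in $[1,4]$. Since $\widehat\phi$ is a Schwartz
function, $W(x):=W_0(x)\widehat\phi(\delta Kx)$ is admissible, and by
(\ref{range}) the $K$ which violate (\ref{K}) contribute $O(N^{-10})$ to $w(n)$.
We split $a$ and $b$ into dyadic ranges. Then (\ref{I}) follows from
{\sc Theorem 4}. After the condition $N/b<a\le2N/b$ has been removed by
{\sc Proposition 3}, (\ref{II}) follows from {\sc Theorem 5}. $\Box$\medskip

The upper bound in (\ref{goal}) follows at once from (\ref{I}) and
{\sc Proposition} 2(i) with $X=\delta_0N$ and $D=N^{2/3+\eta}$, because
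$2/(2/3+\eta)<3$. We turn to the lower bound. The next lemma is a case of the
fundamental theorem of Harman's sieve (Theorem 3.1 in [Ha3]).

\st{Lemma 2} {\it If $g(d)\ll1$, then
$\sum_dg(d)\sum_{m\ge U}\rho(m)w(dm)$ is negligible.}

\st{Proof} If $d>N^{2/3}$, then $U\le m\le2N^{1/3}\le V$, and (\ref{II})
applies. If $d\le N^{2/3}$, the condition $m\ge U$ is redundant. We write
$\rho(m)=\sum\mu(r)$, where $r$ runs over the divisors of $m$ composed of primes
below $z$. The terms with $dr\le N^{2/3}$ are negligible by (\ref{I}).

In each remaining term there is a unique factorisation $r=r_1pr_2$ such that
$dr_1\le N^{2/3}<dr_1p$, the prime factors of $r_1$ exceed $p$, and those of
$r_2$ are less than $p$. Put $a:=dr_1p$ and $b:=m/(r_1p)$. Then
$N^{2/3}<a<N^{11/15}$, and hence $U\le b\le V$. Apart from the weight $w(ab)$,
the two groups of variables are linked only by the condition that the prime
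factors of $r_2$ are less than $p$. We remove it by {\sc Proposition 3} and apply
(\ref{II}). $\Box$\medskip

Let ${\bf E}$ be the set of squarefree $n\sim N$ which have all their prime
factors in $[z,U)$ and no divisor in $[U,V]$. We call these integers
{\it exceptional}, and we put
$$
E(n):=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,
\#\{(m_1,\dots,m_j):\ m_1\cdots m_j=n,\ 1<m_i<U\}.
$$

\st{Lemma 3} {\it The difference
$\sum_pw(p)-\sum_{n\in{\bf E}}E(n)w(n)$ is negligible.}

\st{Proof} We multiply Linnik's identity by $\rho(n)w(n)$ and sum over $n$. The
left side becomes $\sum_pw(p)+O(N^{1/2})$. Every $n$ which occurs has at most
$15$ prime factors. The terms with some $m_i\ge U$ are negligible by
{\sc Lemma 2}, applied with $m$ the first such factor. There remains
$\sum_n\rho(n)E(n)w(n)$. Here $E(n)\ll1$, and $E(n)=0$ unless all prime factors
of $n$ are less than $U$.

We have $|w(n)|\le w(n)+2\delta_0$. Using (\ref{I}) for $p\le N^{1/3}$ and the
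bound $w(n)\ll1$ for larger $p$, we get
\begin{equation}\label{sqf}
\sum_{p\ge z}\ \sum_{p^2\mid n}|w(n)|\ll\delta N/z+\delta N^{1-2\eta}+N^{2/3},
\end{equation}
which is negligible. So we may assume that $n=p_1\cdots p_k$ is squarefree.

We divide the tuples $(p_1,\dots,p_k)$ of primes $p_i\ge z$ into $O(1)$ classes
by prescribing, for each subproduct, whether it is less than $U$, lies in
$[U,V]$, or exceeds $V$. For distinct primes, $E(p_1\cdots p_k)$ depends only on
the class. Consider a class in which some subproduct $b$ lies in $[U,V]$. By
(\ref{sqf}) we may allow repeated primes when summing $w(p_1\cdots p_k)$ over it.
We remove the $O(1)$ conditions which define the class by {\sc Proposition 3},
and the sum is negligible by (\ref{II}). The other classes make up the sum over
${\bf E}$. $\Box$

\section{Classification of the exceptional integers}
Let $n=p_1\cdots p_k\in{\bf E}$, and write $p_i=z^{x_i}$ with
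$x_1<\dots<x_k$. Then $1\le x_i<4$ and $15<\sum x_i\le15+o(1)$. We call a set of
indices {\it small} if the corresponding divisor of $n$ is less than $U$, and
{\it large} if it exceeds $V$. Every set is one or the other. The sum of the
$x_i$ over a small set is less than $15\tau\le4$, and over a large set it is more
than $15\tau'\ge5$. Since $V^3>2N$ and $\sum x_i>15$, two rules hold.\medskip

(R1) There are no three disjoint large sets.

(R2) If three small sets are removed, the remaining $x_i$ have sum greater
than $3$.

\st{Lemma 4} {\it Every set of three indices is large, and $n$ is of one of the
following types.}
$$
\begin{array}{c|c|l|r}
\text{type}&k&\text{small pairs}&E(n)\\ \hline
1&4&\text{none}&-6\\
2&5&\text{none}&24\\
3&5&\{1,2\}&18\\
4&6&\text{those containing }1&0\\
5&6&\text{those inside }\{1,\dots,4\}&6\\
6&7&\text{those inside }\{1,\dots,6\}&-90\\
7&8&\text{all}&-630
\end{array}
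$$

\st{Proof} Suppose that $\{1,2,3\}$ is small. Give the index $i$ the weight
$[x_i]\in\{1,2,3\}$. Then at least three indices have weight $1$, and every set
of weight at least $4$ is large. An exchange which raises the sum by less than
$1$ keeps a small set small. Hence any three indices of weight $1$ form a small
set, and it stays small if two of them are exchanged for one index of weight $2$.
It follows that all sets of weight at most $3$ are small, and that all sets of
weight at most $2$ have sum less than $3$.

If the total weight is at least $12$, there are three disjoint sets of weight
$4$. To find them, first join indices of weight $3$ to indices of weight $1$, and
then use the fact that any collection of weights $1$ and $2$ with total at least
$4$ contains a set of weight exactly $4$. This contradicts (R1). If the total
weight is at most $11$, remove sets of weight $3$, choosing the shapes $3$, $2+1$,
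$1+1+1$ in this order of preference. After at most three steps the remaining
weight is at most $2$, which contradicts (R2).

Hence all triples are large, and $4\le k\le8$. Below we use that $x_i<3$ if
$i$, or a larger index, belongs to a small pair.

If $\{1,2\}$ is large, then all pairs are large, and $k\le5$ by (R1). This gives
types 1 and 2.

Next, let $\{1,2\}$ be small and $\{2,3\}$ large. Every small pair contains $1$.
By (R1) and (R2) we have $k=5$ or $k=6$. If $k=6$, then (R1) forces every pair
$\{1,i\}$ to be small, which is type 4. If $k=5$, then removing
$\{1,2\},\{4\},\{5\}$ shows that $x_3>3$, which gives type 3.

Finally, let $\{2,3\}$ be small. Then $k\ge6$ by (R2). If $k=6$, the pair
$\{1,5\}$ is large, for otherwise we could remove $\{1,5\},\{2,3\},\{6\}$. So
$\{2,6\}$ is large, and $\{3,4\}$ is small by (R1). This is type 5. If $k=7$,
there are no two disjoint large pairs by (R1), so $\{4,5\}$ is small. The pair
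$\{1,7\}$ is large, for otherwise we could remove $\{1,7\},\{2,3\},\{4,5\}$. So
$\{5,6\}$ is small, which is type 6. If $k=8$, there is no large pair by (R1).

If there are $M_j$ ways to choose $j$ disjoint small pairs, then
$$
E(n)=\sum_j(-1)^{k-j-1}(k-j-1)!\,M_j.
$$
For the seven types, $(M_0,M_1,\dots)$ is $(1)$, $(1)$, $(1,1)$, $(1,5)$,
$(1,6,3)$, $(1,15,45,15)$ and $(1,28,210,420,105)$. This gives the last column.
$\Box$

\section{Estimation of the exceptional contribution}
Put $u:=15\tau$, so that $s=4u-15$ and $t=6-15\tau'$ in (\ref{st}). We shall
repeatedly use that the simplex $y_i\ge0$, $a_1y_1+\dots+a_jy_j\le Y$ has volume
$Y^j/(j!\,a_1\cdots a_j)$; in each case the $y_i$ are gaps between consecutive
coordinates or their upper limits. We also use that a product of positive
coordinates takes its minimum over a polytope at a vertex. All regions below
grow with $\tau$, so the minima need only be checked for $\tau=4/15$.

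\st{Lemma 5} {\it There is a function $G\ge0$ such that $G(n)\ge-E(n)$ on
${\bf E}$, the sum $\sum_nG(n)w(n)$ is negligible, and}
$$
\sum_{n\sim N}G(n)\le(0.182s^2+o(1))\frac{N}{\log N}.
$$

\st{Proof} An integer of type 1 has $(x_3,x_4)$ in the triangle
$$
\Omega_1:\quad x_3\le x_4\le u,\quad 3x_3+x_4\ge15.
$$
Its area is $s^2/24$, and $x_3x_4\ge14$ on it. An integer of type 6 or 7 has
$(x_1,\dots,x_5)$ in the simplex
$$
\Omega_2:\quad x_1\le\dots\le x_5\le u/2,\quad x_1+\dots+x_4\ge15-2u.
$$
Its volume is $s^5/(5!\cdot1\cdot2\cdot3\cdot4\cdot4)=s^5/11520$, and
$x_1\cdots x_5\ge16$ on it.

Let $g(d):=6$ if $d$ is a product of two primes with exponents in $\Omega_1$,
$g(d):=630$ if $d$ is a product of five primes with exponents in $\Omega_2$, and
$g(d):=0$ otherwise. Put $G(n):=\sum_{dm=n}g(d)\rho(m)$. Then $G\ge-E$ on
${\bf E}$ by {\sc Lemma 4}. Since $g$ is supported on $d\le z^{10}$, we have
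$m>z^5>U$ whenever $dm\sim N$, and {\sc Lemma 2} applies. By
{\sc Proposition} 2(ii) and the prime number theorem,
$$
\sum_{n\sim N}G(n)\le\frac{8.55N}{\log N}\sum_d\frac{g(d)}{d}\le
\frac{8.55N}{\log N}\Big(\frac{6s^2}{24\cdot14}+\frac{630s^5}{11520\cdot16}+o(1)\Big).
$$
As $s\le1$, the lemma follows. $\Box$

\st{Lemma 6} {\it We have}
$$
\sum_{n\in{\bf E}}\max\{E(n),0\}\le(0.067t^4+0.062s^2+o(1))\frac{N}{\log N}.
$$

\st{Proof} Let $\Omega$ be a polytope in the set $1\le x_1\le\dots\le x_k$,
$\sum x_i=15$. By the prime number theorem, the number of $p_1\cdots p_k\sim N$
with exponents within $o(1)$ of $\Omega$ is at most
$$
\Big(15\int_{\Omega}\frac{{\rm d}x}{x_1\cdots x_k}+o(1)\Big)\frac{N}{\log N},
$$
where ${\rm d}x$ is Lebesgue measure in any $k-1$ of the coordinates. We have to
consider the types 2, 3 and 5.

For type 2 we have $x_1+x_2\ge6-t$. With $y_i:=x_{i+1}-x_i$ this reads
$3y_1+6y_2+4y_3+2y_4\le5t$, and ${\rm d}x={\rm d}y/5$. So the volume is
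$125t^4/3456$. The product $x_1\cdots x_5$ is at least $(5/2)^4\cdot5>195$.

For type 3 we have $1\le x_1\le2$, $x_5\le u$ and $x_3+x_4+x_5\ge15-u$. So the
volume is at most $s^3/36$. With $y:=12-x_3-x_4-x_5\in[0,1]$ we have
$x_1x_2\ge2+y$ and $x_3x_4x_5\ge16(4-y)$, so the product is at least $128$.

For type 5 we have $x_3\le u/2$, $x_6\le u$ and $x_1+x_2+x_5+x_6\ge15-u$. So the
volume is at most $s^5/(5!\cdot8)=s^5/960$. Since $x_2\ge3/2$ and $x_5\ge3$, the
product is at least $30$.

The total is at most $N/\log N$ times
$$
15\Big(\frac{24\cdot125\,t^4}{3456\cdot195}+\frac{18s^3}{36\cdot128}
+\frac{6s^5}{960\cdot30}\Big)+o(1),
$$
which gives the result. $\Box$\medskip

We can now finish the proof of {\sc Theorem 3}. As $F\ge0$, we have
$$
E(n)w(n)\ge-G(n)F(n)-\delta_0\max\{E(n),0\}\qquad(n\in{\bf E}).
$$
Hence {\sc Lemmas} 3, 5 and 6 yield
$$
\sum_{p\sim N}F(p)\ge(1-0.244s^2-0.067t^4+o(1))\frac{\delta_0N}{\log N}.
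$$
The constant exceeds $c(\tau)$. With a suitable minorant $\phi$ we obtain the
lower bound in (\ref{goal}), and with it (\ref{main}). $\Box$

\section{Proofs of Theorems 4 and 5}
Throughout this section we write
$$
H:=N^{1/2}/K,\qquad T:=KN^{1/2}=K^2H.
$$
Both proofs use the following lemma on square roots of integers.

\st{Lemma 7} {\it Let $1\ll C\le N^2$ and $\Delta>0$.

{\rm (i)} Let ${\bf C}$ be a set of non-square integers $c\asymp C$, let
$0<J\ll C^{1/2}$, and let $\nu(c)=\nu(c;J,\Delta)$ be the number of integers
$1\le j\le J$ with $\|j\sqrt c\|\le\Delta$. Then
$$
\sum_{c\in{\bf C}}\nu(c)\lesssim CJ\Delta,\qquad
\sum_{c\in{\bf C}}\nu(c)^2\lesssim|{\bf C}|(J\Delta)^2+CJ\Delta.
$$

{\rm (ii)} The number of integers $c_1,c_2\asymp C$ with
$\|2\sqrt{c_1}-2\sqrt{c_2}\|\le\Delta$ is $\lesssim C+C^2\Delta$.}

\st{Proof} (i) Both bounds are trivial if $\Delta\ge1/2$, so let $\Delta<1/2$.
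Fix $j$. If $|j\sqrt c-v|\le\Delta$ with $v\in{\bf Z}$, then $v\ll jC^{1/2}$, and
$r:=v^2-j^2c$ satisfies $0<|r|\ll jC^{1/2}\Delta$. The congruence
$v^2\equiv r\pmod{j^2}$ has $\lesssim(r,j^2)$ solutions, and
$\sum_{0<|r|\le Y}(r,j^2)\lesssim Y$ for every $Y>0$. Each residue class contains
$O(C^{1/2}/j)$ values of $v$. Hence there are $\lesssim C\Delta$ values of $c$ for
each $j$. This proves the first bound.

For the second, consider the lattice points $(j,v)$ in the parallelogram
$|j|\le J$, $|j\sqrt c-v|\le\Delta$. If they are not collinear, then
$\nu(c)\ll J\Delta$ by Pick's theorem. If they are collinear and
$\nu(c)\ge Y\ge1$, they are multiples of one point, and so
$\nu(c;J/Y,\Delta/Y)\ge1$. By the first bound this happens for
$\lesssim CJ\Delta/Y^2$ values of $c$. Now sum over dyadic $Y\le J$.

(ii) Write $2\sqrt{c_1}=2\sqrt{c_2}+n+O(\Delta)$ with an integer $n\ll C^{1/2}$.
Given $c_2$ and $n$, there are $O(1+\Delta C^{1/2})$ values of $c_1$. This
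suffices if $\Delta C^{1/2}\ge1$. Otherwise we need only count the pairs
$(c_2,n)$, and squaring gives $\|4n\sqrt{c_2}\|\ll\Delta C^{1/2}$. There are
$O(C)$ pairs in which $n=0$ or $c_2$ is a square, and $\lesssim C^2\Delta$ other
pairs by (i). $\Box$

\st{Proof of Theorem 4} Denote the sum in question by $\Sigma_1$. We apply
{\sc Proposition 4} to $f(x)=h\sqrt{ax}/q$ on $[N/a,2N/a]$. Here
$$
f(x_{\nu})-\nu x_{\nu}=\frac{ah^2}{4q^2\nu},\qquad
|f''(x_{\nu})|^{-1/2}=\frac{ha^{1/2}}{q(2\nu^3)^{1/2}}\asymp\frac{N}{AT^{1/2}},
$$
and $\nu$ satisfies $2q\nu\sqrt N\le ha\le2q\nu\sqrt{2N}$. We remove this
condition on $a$ by {\sc Proposition 3}, and put $l:=q^2\nu$ and $Q:=A/H$. For
certain $|\gamma_{h,l}|\le1$ we obtain
$$
\Sigma_1\lesssim\frac{N}{AT^{1/2}}\sum_{a\sim A}\Big|\sum_{K\le h\le4K}\
\sum_{l\asymp Q}\gamma_{h,l}\,e\Big(\frac{ah^2}{4l}\Big)\Big|+AK+NH^{-1/2}.
$$
The last two terms are $O(N^{0.95})$. We may assume that $Q\gg1$, since otherwise
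the sum over $l$ is empty.

Put $\sigma:=N^{-1/15}$. We divide the range of $h^2/4l$ into $O(1/\sigma)$
intervals of length $\sigma K^2/Q$. The Cauchy--Schwarz inequality and
{\sc Proposition 6} give
\begin{equation}\label{S1}
\Sigma_1^2\lesssim N^2\,\frac{Z}{\sigma T}+N^{1.9},
\end{equation}
where $Z$ is the number of integers $h,h'\in[K,4K]$, $l,l'\asymp Q$ and $k$ with
$$
\Big|\frac{h^2}{4l}-\frac{h'^2}{4l'}-k\Big|\le\frac1A,\qquad k\ll\frac{\sigma K^2}{Q}.
$$
Let $Z_0$ and $Z_1$ count the solutions with $k=0$ and $k\ne0$ respectively. If
$k=0$, then $|(h/h')^2-l/l'|\ll1/T$. Since $KQ/T=KA/N\le1$, {\sc Proposition 5}
gives
\begin{equation}\label{Z0}
Z_0\lesssim KQ.
\end{equation}

If $k\ne0$, we put $n:=hh'$ and $d:=h^2-4kl$, and use the identity
$$
(h^2-4kl)(h'^2+4kl')-n^2=16kll'\Big(\frac{h^2}{4l}-\frac{h'^2}{4l'}-k\Big).
$$
The right side is $O(\sigma K^2/H)$, and $d=h^2+O(\sigma K^2)$. Therefore
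\begin{equation}\label{div}
\Big\|\frac{n^2}{d}\Big\|\le\frac{1}{2L},\qquad \frac dn=\frac{h}{h'}+O(\sigma)
\end{equation}
for a suitable integer $L\asymp H/\sigma$. Given $h,h',d$, the number $k$ divides
$h^2-d\ne0$, and $h'^2+4kl'$ is the integer nearest to $n^2/d$. So there are
$\lesssim1$ choices for $k,l,l'$, and it remains to count the solutions
$(h,h',d)$ of (\ref{div}).

We choose closed intervals $I\subset[1/5,5]$, of length $O(\sigma)$ and with
bounded overlap, such that for each pair $(h,h')$ one of them contains all
possible values of $d/n$. The Fej\'er kernel
$L^{-1}\sum_{|m|<L}(1-|m|/L)e(mx)$ is non-negative, and it is $\gg1$ for
$\|x\|\le1/(2L)$. We sum it at $x=n^2/d$ over $d\in nI$. For $m\ge1$ we apply
{\sc Proposition 4} to $f(x)=mn^2/x$. With $\nu=-m'$ we have
$x_{\nu}=n\sqrt{m/m'}$ and $f(x_{\nu})-\nu x_{\nu}=2n\sqrt{mm'}$, and the error
term is $O(\log N+Km^{-1/2})$. Hence the number of $d$ belonging to $(h,h')$ is
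$$
\ll\frac{\sigma K^2}{L}+\log N+\frac{K}{L^{1/2}}+\frac KL\,|P_I(n)|,
$$
where
$$
P_I(n):=\sum_{1\le m<L}\ \sum_{m':\,\sqrt{m/m'}\in I}
\Big(1-\frac mL\Big)\frac{m^{1/4}}{m'^{3/4}}\,e(2n\sqrt{mm'}).
$$
We split $m$ into ranges $m\sim M$. Each pair $(m,m')$ occurs for $O(1)$
intervals $I$. So {\sc Proposition 6}, the divisor bound and {\sc Lemma} 7(ii)
show that
$$
\sum_I\ \sum_{n\le16K^2}|P_I(n)|^2\lesssim
\max_{1/2\le M\le L}\frac{K^2}{M}\Big(M^2+\frac{M^4}{K^2}\Big)=K^2L+L^3.
$$
Each $n$ arises from $\lesssim1$ of the $O(K^2)$ pairs $(h,h')$. By the
Cauchy--Schwarz inequality we conclude that
\begin{equation}\label{Z1}
Z_1\lesssim\sigma K^4L^{-1}+K^3L^{-1/2}+K^2L^{1/2}.
\end{equation}
From (\ref{Z0}) and (\ref{Z1}) we get
$$
\frac{Z}{\sigma T}\lesssim\frac{KA}{\sigma N}+\frac{\sigma K^2}{H^2}
+\frac{K}{\sigma^{1/2}H^{3/2}}+\frac{1}{\sigma^{3/2}H^{1/2}}.
$$
We have $K\le N^{4/15-\varepsilon/2}$ and $H\ge N^{7/30+\varepsilon/2}$. So the
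four terms are at most $N^{\eta-\varepsilon/2}$, $N^{-2\varepsilon}$, $N^{-1/20}$
and $N^{-1/60}$. In view of (\ref{S1}), this proves {\sc Theorem 4}.
$\Box$\medskip

For {\sc Theorem 5} we need a bound for theta sums. The passage from such sums to
short lattice vectors goes back to Davenport [Dav]; see also G\"otze [G\"ot].

\st{Lemma 8} {\it Let $K_1,K_2>0$, let $\Psi$ be admissible on ${\bf R}^2$, let
${\bf M}$ be a real symmetric $2\times2$ matrix and $\ell$ a real linear form.
Let $\Gamma$ be the lattice of all vectors
$$
\big(j_1/K_1,\ j_2/K_2,\ K_1(({\bf Mj})_1-v_1),\ K_2(({\bf Mj})_2-v_2)\big),
\qquad{\bf j},{\bf v}\in{\bf Z}^2,
$$
and let $\mu$ be the least maximum norm of a non-zero vector of $\Gamma$. Then}
$$
\sum_{{\bf x}\in{\bf Z}^2}\Psi\Big(\frac{x_1}{K_1},\frac{x_2}{K_2}\Big)
e\Big(\pm\frac12\,{\bf x}\cdot{\bf Mx}+\ell({\bf x})\Big)
\ll(K_1K_2)^{1/2}\Big(1+\frac1\mu\Big).
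$$

\st{Proof} We square the modulus of the sum, write the two variables as
${\bf x}+{\bf j}$ and ${\bf x}$, and apply Poisson summation in ${\bf x}$. This
bounds the square by $O(K_1K_2\sum_{\gamma\in\Gamma}(1+|\gamma|)^{-5})$. Since
${\bf M}$ is symmetric, the non-degenerate alternating form
$$
\gamma_1\gamma_3'+\gamma_2\gamma_4'-\gamma_3\gamma_1'-\gamma_4\gamma_2'
={\bf j}'\cdot{\bf v}-{\bf j}\cdot{\bf v}'
$$
is integral on $\Gamma$. It therefore vanishes on any two lattice vectors of norm
less than $1/2$, and these vectors span a space of dimension at most $2$. They are
$\mu$-separated, so there are $O(1+\mu^{-2})$ of them. On taking differences we
get the same bound for the number of lattice points in any cube of side $1/3$.
The lemma follows. $\Box$

\st{Proof of Theorem 5} Denote the sum in question by $\Sigma_2$. We now put
\begin{equation}\label{sigma}
H_0:=N^{1/2-\tau},\qquad\sigma:=\max\big\{(U/2B)^{1/2},\ H_0^{-1/7}\big\}.
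\end{equation}
Then $\sigma\le1$ and $\sigma B\ge\sigma^2B\ge U/2\ge K$.

Let $\psi$ be a fixed real smooth function supported in $[0,1]$ with
$\int\psi=1$, and put $\Phi(x):=\int\psi(x+y)\psi(y)\,{\rm d}y$. For any numbers
$\zeta_h$ supported on $[K,4K]$, the Cauchy--Schwarz inequality gives
$$
\Big|\sum_h\zeta_h\Big|^2=\Big|\int_0^{4K}\sum_h\zeta_h\,
\psi\Big(\frac{h-x}{\sigma K}\Big)\frac{{\rm d}x}{\sigma K}\Big|^2
\le\frac4\sigma\sum_{h,h'}\zeta_h\overline{\zeta_{h'}}\,
\Phi\Big(\frac{h-h'}{\sigma K}\Big).
$$
We divide the range of $b$ into $O(1/\sigma)$ intervals of length at most
$\sigma B$, apply the Cauchy--Schwarz inequality over $a$ and over these
intervals, and then use the last inequality. Let $f\ge0$ be a fixed smooth
function supported in $[1/2,3]$ with $f\ge1$ on $[1,2]$. We obtain
\begin{equation}\label{S2}
\Sigma_2^2\ll\frac{A}{\sigma^2}\sum_{(b,b')\in{\bf P}}\Big|\sum_{h,h'}
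\Psi\Big(\frac{h'}{K},\frac{h-h'}{\sigma K}\Big)e((h'-h)\theta)
\sum_af\Big(\frac aA\Big)e\Big(\frac{y\sqrt a}{q}\Big)\Big|.
\end{equation}
Here ${\bf P}$ is the set of the $O(\sigma B^2)$ pairs $b,b'\sim B$ with
$|b-b'|\le\sigma B$, the function
$\Psi(x_1,x_2):=W(x_1+\sigma x_2)\overline{W(x_1)}\Phi(x_2)$ is admissible, and
$$
y:=h\sqrt b-h'\sqrt{b'}\ll\sigma KB^{1/2}.
$$

By Poisson summation, the sum over $a$ equals $\sum_{k\in{\bf Z}}I_k$, where
$$
I_k:=A\int f_1(x)\,e\big(yA^{1/2}x/q-kAx^2\big)\,{\rm d}x
$$
and $f_1(x):=2xf(x^2){\bf 1}_{x>0}$. We have $I_0\ll A(1+|y|A^{1/2})^{-2}$. If
$|y|A^{1/2}\le2^i$, then $|(h/h')^2-b'/b|\ll2^i/T$. As $B\le N^{1/2}$,
{\sc Proposition 5} shows that this happens for $\lesssim2^iKB$ quadruples
$(h,h',b,b')$. Hence $k=0$ contributes
\begin{equation}\label{diag}
\lesssim\frac{A^2KB}{\sigma^2}\ll N^2\,\frac{K}{\sigma^2B}\ll N^{2-\varepsilon/2}
\end{equation}
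to (\ref{S2}). Put $R:=\sigma B/H$, so that $yA^{1/2}\ll RA$. If $|k|$ exceeds a
large constant multiple of $R$, integration by parts gives
$I_k\ll A(|k|A)^{-10}$, and these terms contribute $O(1)$. For the remaining
$k\ne0$, Fourier inversion and the Fresnel integral give
$$
I_k=e\Big(-\frac{{\rm sgn}\,k}{8}\Big)\Big(\frac{A}{2|k|}\Big)^{1/2}
\int\widehat{f_1}(\xi)\,e\Big(\frac{(y+q\xi A^{-1/2})^2}{4q^2k}\Big)\,{\rm d}\xi.
$$
For fixed $\xi$, the sum over $(x_1,x_2):=(h',h-h')$ is now of the kind considered
in {\sc Lemma 8}, with $K_1=K$ and $K_2=\sigma K$. Up to a factor of modulus one,
$\xi$ and $\theta$ enter only through the linear form. Writing $k$ in place of
$q^2|k|$, we arrive at
\begin{equation}\label{S3}
\Sigma_2^2\lesssim N^{2-\varepsilon/2}+\frac{A^{3/2}K}{\sigma^{3/2}}
\sum_{1\le k\ll R}k^{-1/2}\sum_{(b,b')\in{\bf P}}\Big(1+\frac{1}{\mu(k,b,b')}\Big),
\end{equation}
where $\mu(k,b,b')$ belongs to the quadratic form
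$$
\frac12\,{\bf x}\cdot{\bf Mx}=\frac{y({\bf x})^2}{4k},\qquad
y({\bf x}):=(x_1+x_2)\sqrt b-x_1\sqrt{b'}.
$$

We next show that $\mu$ is seldom small. For $1/2\le Y\ll R$ and $0<\kappa\le1$,
let ${\cal N}(\kappa)$ be the number of $k\sim Y$ and $(b,b')\in{\bf P}$ with
$\mu(k,b,b')\le\kappa$. Put $c:=bb'$. The vector $(y_1,y_2):=2k{\bf Mj}$ does not
depend on $k$. Since $b$ and $b'$ are integers, we have modulo one
\begin{equation}\label{cong}
y_1=y({\bf j})(\sqrt b-\sqrt{b'})\equiv-(2j_1+j_2)\sqrt c,\qquad
y_2=y({\bf j})\sqrt b\equiv-j_1\sqrt c.
\end{equation}
If $\mu\le\kappa$, there is a non-zero $({\bf j},{\bf v})\in{\bf Z}^4$ with
\begin{equation}\label{short}
|j_1|\le\kappa K,\quad|j_2|\le\kappa\sigma K,\quad
|y_1-2kv_1|\le\frac{4Y\kappa}{K},\quad|y_2-2kv_2|\le\frac{4Y\kappa}{\sigma K}.
\end{equation}
Here $Y/(\sigma K)\ll BN^{-1/2}=o(1)$. So $2kv_i$ is the integer nearest to $y_i$.
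In particular ${\bf j}\ne0$, and ${\cal N}(\kappa)=0$ unless $\kappa\ge1/K$. We
distinguish three cases.

Firstly, $c$ is a square for $\lesssim B$ pairs $(b,b')$. These contribute
$\lesssim YB\le\kappa YKB$ to ${\cal N}(\kappa)$.

Secondly, let ${\bf v}=0$. Then $y({\bf j})\ll(B/N)^{1/2}$. Hence $j_1$ and
$j_1+j_2$ are non-zero and have the same sign and order of magnitude. If
$|j_1|\sim J$, then $|(j_1+j_2)^2/j_1^2-b'/b|\ll1/(JN^{1/2})$. By
{\sc Proposition 5} there are $\lesssim JB$ choices of ${\bf j},b,b'$. As
$J\le\kappa K$, this case also contributes $\lesssim\kappa YKB$.

Thirdly, let $c$ be a non-square and ${\bf v}\ne0$. Then $k$ divides a non-zero
integer of size $N^{O(1)}$ which is determined by $b,b'$ and ${\bf j}$. So there
are $\lesssim1$ values of $k$ for each $(b,b',{\bf j})$. By (\ref{cong}) and
(\ref{short}),
$$
\|(2j_1+j_2)\sqrt c\|\le\frac{4Y\kappa}{K},\qquad
\|j_2\sqrt c\|\le\frac{12Y\kappa}{\sigma K}.
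$$
Put $\nu_1:=\nu(c;3\kappa K,4Y\kappa/K)$ and
$\nu_2:=\nu(c;\kappa\sigma K,12Y\kappa/(\sigma K))$. The number of possible
${\bf j}\ne0$ is at most $(2\nu_1+1)(2\nu_2+1)-1\le4(\nu_1^2+\nu_2^2)$. There are
$O(\sigma B^2)$ values of $c$, each arising from $\lesssim1$ pairs. We apply
{\sc Lemma} 7(i) with $C=B^2$ and $J\Delta=12Y\kappa^2$, which is permitted since
$K\le B$. Thus this case contributes
$\lesssim\sigma B^2Y^2\kappa^4+B^2Y\kappa^2$. Trivially it also contributes
$O(Y\sigma B^2)$.

Altogether we have
$$
{\cal N}(\kappa)\lesssim\kappa YKB+Y\sigma B^2\min\{1,\ Y\kappa^4+\kappa^2/\sigma\}
\ll\kappa Y\sigma B^2\big(Y^{1/4}+\sigma^{-1/2}\big),
$$
where we have used $K\le\sigma B$. Summation over dyadic $\kappa\in[1/K,1]$ gives
$$
\sum_{k\sim Y}\ \sum_{(b,b')\in{\bf P}}\Big(1+\frac{1}{\mu(k,b,b')}\Big)
\lesssim Y\sigma B^2\big(Y^{1/4}+\sigma^{-1/2}\big).
$$
We insert this in (\ref{S3}) and use $AB\asymp N$, $KH=N^{1/2}$ and
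$R=\sigma B/H$. The result is
\begin{equation}\label{S4}
\Sigma_2^2\lesssim N^{2-\varepsilon/2}
+N^2\,\frac{B}{H^{3/2}}\big(R^{1/4}+\sigma^{-1/2}\big).
\end{equation}

It remains to check the exponents. We have $B\le2H_0^{10/7}$ and
$H\ge H_0N^{\varepsilon/2}$, and the condition $\tau\le4/15$ says that
$U\le H_0^{8/7}$. From (\ref{sigma}) we get $\sigma B\ll H_0^{9/7}$, and hence
$R\ll H_0^{2/7}$. Therefore
$$
R^{1/4}+\sigma^{-1/2}\ll H_0^{1/14},\qquad
BH^{-3/2}\ll H_0^{-1/14}N^{-3\varepsilon/4}.
$$
Now (\ref{S4}) gives $\Sigma_2^2\lesssim N^{2-\varepsilon/2}$, which proves
{\sc Theorem 5}. $\Box$

\end{document}
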